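\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\opt}{\mathit{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large On Isolating Points using Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given points and obstacles in the plane, we want the fewest obstacles that block every path between two of the points. The known constant factor approximation for disks relies on their linear union complexity. We give a polynomial time $O(\log \opt)$ approximation for arbitrary segments, triangles, and polygons with a bounded number of vertices. This matches the best ratio known for separating points by lines. When only prescribed pairs of points must be separated, we obtain the ratio $O(\log^3 \opt)$. We also show that these guarantees need both unit costs and bounded complexity. For segments with costs, and for convex polygons with many vertices, the problem is as hard to approximate as Label Cover, up to a polynomial change in the ratio.
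\end{abstract}

\section{Introduction}

A network of sensors can protect a set of sites without watching the whole area around them. It is enough that nobody can travel from one site to another unseen. This is a form of \emph{barrier} coverage \cite{KLA}. Gibson, Kanade and Varadarajan \cite{GKV} asked how few of the available sensors suffice, and gave a constant factor approximation when each sensor watches a disk.

Many sensors are not shaped like disks. A light barrier watches a segment, and a camera watches roughly a triangle. Such regions can cross one another, and $m$ of them can enclose $\Theta(m^2)$ faces. The analysis for disks then breaks down. In this paper we study what can be achieved for these shapes.

\paragraph{Problem Formulation.}
We are given a set $I$ of $n$ closed triangles, a set $P$ of $k$ points, and a nonempty set $D$ of pairs of points from $P$. A segment counts as a degenerate triangle. A subset of $I$ \emph{separates} two points if every path between them meets one of its members. Assuming that $I$ separates every pair in $D$, we want a smallest subset that does so. Its size is denoted by $\opt$. The main case is \emph{isolation}, where $D$ consists of all pairs. We write $\log z$ for $\max\{1,\log_2 z\}$.

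Geometric set cover has two levels of approximation results. Every family of constant complexity shapes admits the ratio $O(\log\opt)$, by way of $\eps$-nets \cite{BG,ERS}. Families with small union complexity admit better ratios \cite{CV}. For isolation, only the second kind of result has been available. The objects to be hit are paths, and paths do not have bounded VC-dimension.

\paragraph{Contribution and Related Work.}
Our main result supplies the missing first level: a deterministic $O(\log\opt)$ approximation for isolation with segments and triangles (Theorem~\ref{thm:main}). It extends to polygons with a bounded number of vertices. We know of no earlier subpolynomial ratio, even for segments. Separating points by lines is a special case, up to four extra segments that form a box, and the best ratio known there is also $O(\log\opt)$ \cite{HJ}. For an arbitrary set $D$ we obtain the ratio $O(\log^3\opt)$ (Theorem~\ref{thm:pairs}).

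In contrast with set cover, these guarantees do not survive costs, nor convex shapes of high complexity. In either setting we rule out the ratio $2^{\log^{1-\delta} n}$ for every $\delta>0$, unless NP has randomized quasi-polynomial time algorithms (Theorem~\ref{thm:hard}).

The algorithm solves a linear program and buys an $\eps$-net for straight paths. Winding paths remain, but only $O(\opt\log\opt)$ points are left to be isolated. Each remaining obstacle is cut by the net into many pieces. We show that almost all of these pieces are topologically useless, so that we can afford to pay for the others one at a time. The greedy rule of \cite{GKV} then finishes the job, with the fractional solution taking the place of union complexity in its analysis.

For disks, isolation is NP-hard and has a $(9+\eps)$ approximation \cite{GKPVV}. Cabello and Giannopoulos \cite{CG} solved the two-point problem exactly for connected obstacles, and proved that isolation is NP-hard for axis-parallel segments. Kumar et al.\ \cite{KLSSX} introduced the version with prescribed pairs and solved it in time $2^{O(|D|)}n^{O(k)}$. The closest approximation result is due to Chan, He and Xue \cite{CHX}. They separate every point from the point at infinity using segments, with ratio $O(\alpha(n)\log n)$, where $\alpha$ is the inverse Ackermann function. Their proof rounds a linear program using the complexity of a single face. They note that no nontrivial algorithm was known for an unbounded number of arbitrary pairs.

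Lemma~\ref{lem:dual} below is a weighted form of a duality between paths and separators due to Kumar, Lokshtanov, Saurabh and Suri \cite{KLSS}. We include a short proof of the form that we need. For prescribed pairs we use the random clustering of Miller, Peng and Xu \cite{MPX}, as refined by Elkin and Neiman \cite{EN}. Our lower bounds use Elekes's grid of points and lines \cite{El} and an agreement test in the style of Feige \cite{Fe}.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the linear program and the net. Section~\ref{sec:two} bounds the cost of separating two points. Section~\ref{sec:many} contains the algorithms, and Section~\ref{sec:hard} the lower bounds. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

A closed curve that avoids two points $a$ and $b$ \emph{splits} them if its winding numbers about $a$ and $b$ differ. We use a standard fact: a finite union of closed polygons and segments that avoids $a$ and $b$ separates them if and only if it contains a closed polygonal curve that splits them.

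We use two known polynomial time algorithms for connected polygonal obstacles.
\begin{enumerate}
\item[(A)] Given nonnegative costs, one can find a cheapest set of obstacles that separates two given points \cite{CG,KLSSX}.
\item[(B)] One can find a path between two given points that meets at most $c_0$ times the minimum possible number of obstacles, where $c_0$ is an absolute constant \cite{KLSS}.
\end{enumerate}

\paragraph{The Linear Program.}
For $\{p,q\}\in D$, let $Q_{pq}\subseteq\mathbb{R}^I$ consist of the vectors that dominate a convex combination of incidence vectors of sets separating $p$ and $q$. By (A) and the equivalence of optimization and separation \cite{GLS}, we can minimize $\sum_{t\in I} x_t$ over the intersection of these polyhedra in polynomial time. Fix an optimal solution $x$, of value $\tau$. Then $1\le\tau\le\opt$, and $x_t\le 1$ for all $t$.

The \emph{weight} of a subset $Z$ of the plane is the sum of $x_t$ over the triangles $t$ that meet $Z$. Each triangle counts once, however often it meets $Z$. A path joining a pair in $D$ meets every set that separates the pair, so it has weight at least $1$.

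\paragraph{The Net.}
Let $0<\eps\le 1/14$ be a parameter. An \emph{interval} is a bounded convex subset of a line, possibly a single point. The sets $\{t\in I: t\cap e\ne\emptyset\}$, where $e$ ranges over intervals, form a range space of constant VC-dimension. By the $\eps$-net theorem \cite{HW,Ma}, we can compute in deterministic polynomial time a set $S\subseteq I$ with
\[
|S|=O\bigl((\tau/\eps)\log(\tau/\eps)\bigr)
\]
that meets every interval of weight more than $\eps$. We include $S$ in our solution.

Let $\Delta$ be a large open triangle containing the input, and let $F=\Delta\setminus\bigcup S$ be the \emph{free space}. A path that leaves $\Delta$ can be rerouted inside $\Delta$ without meeting new obstacles, so we consider only paths in $\Delta$. By the choice of $S$,
\begin{equation}
\label{eq:net}
\text{every interval contained in $F$ has weight at most $\eps$.}
\end{equation}
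For $X,Y\subseteq F$, let $\dist(X,Y)$ be the least weight of a path in $F$ from $X$ to $Y$, or $\infty$ if there is none. On points, $\dist$ satisfies the triangle inequality.

\section{Separating Two Points}
\label{sec:two}

We first show that if all paths between two points are heavy, then few obstacles separate the points. Some of the obstacles are allowed to be free of charge.

\begin{lemma}
\label{lem:dual}
Let $\mathcal C_0$ and $\mathcal C_1$ be finite families of triangles that avoid the points $a$ and $b$. Let the members of $\mathcal C_1$ have nonnegative weights with sum $\mu$. Suppose that every path from $a$ to $b$ that avoids $\mathcal C_0$ meets members of $\mathcal C_1$ of total weight at least $\gamma>0$. Then $a$ and $b$ are split by a closed polygonal curve that has at most $2+\mu/\gamma$ edges lying in members of $\mathcal C_1$, and whose remaining edges lie in members of $\mathcal C_0$.
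\end{lemma}

\begin{proof}
The universal cover of the sphere minus $\{a,b\}$ is a plane, and we may take its deck transformation $T$ to be translation by $(1,0)$. Consider the intersection graph of all lifts of members of $\mathcal C_0\cup\mathcal C_1$. Give a lift $C$ the cost $y(C)=i$ if it comes from $\mathcal C_i$. The cost of a walk $C_0,\dots,C_m$ is $\sum_{i=1}^m y(C_i)$.

Let $L$ be the least cost of a walk between two different lifts of the same member. Such a walk exists, because the two families together separate $a$ and $b$. It projects to a curve of the required kind with $L$ edges in $\mathcal C_1$. So we may assume $L\ge3$, and we must show that $\gamma\le\mu/(L-2)$.

We claim that a walk from $C_0$ to $C_m=T^jC_0$, with $j\ge1$, has cost $c\ge j(L-2)$. We use induction on $c$. The case $j=1$ is clear, so let $j\ge2$. The chord theorem \cite{Ho} says that a compact connected plane set with two points differing by $(j,0)$ also has two points differing by $(1,0)$. Hence there are indices $g<h$ and a sign $\sigma$ such that $C_h$ meets $T^\sigma C_g$. The walk $C_g,\dots,C_h,T^\sigma C_g$ costs at least $L$, so $\sum_{g<i<h}y(C_i)\ge L-2$. Therefore the walk
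\[
C_0,\dots,C_g,\;T^{-\sigma}C_h,\dots,T^{-\sigma}C_m
\]
costs at most $c-(L-2)$. It ends at $T^{j-\sigma}C_0$, so by induction it costs at least $(j-1)(L-2)$. This proves the claim.

The claim says that the following system of difference constraints has no negative cycle, and so has a solution $\phi$:
\[
\phi(TC)=\phi(C)+L-2,\qquad \phi(C')\le\phi(C)+y(C')\quad\text{for adjacent }C,C'.
\]
Choose $\theta$ uniformly from $[0,L-2)$. Delete every member of $\mathcal C_1$ that has a lift with $\phi\in[\theta,\theta+1)$. The expected deleted weight is $\mu/(L-2)$.

After the deletion, no edge joins a lift with $\phi<\theta$ to a lift with $\phi\ge\theta$. A component containing two lifts of the same member would be invariant under a nonzero power of $T$. On it, $\phi$ would be unbounded in both directions, which is impossible. So the remaining members contain no curve that splits $a$ and $b$, and some path from $a$ to $b$ avoids them. The deleted weight is thus at least $\gamma$ for every $\theta$. \qed
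\end{proof}

\section{Separating Multiple Points}
\label{sec:many}

We now complete the net $S$ to a solution. Choose the vertical direction so that no vertical line contains two of the following: the points of $P$, the corners of $\Delta$, and the vertices of the arrangement of $I$.

\paragraph{Cells.}
From each corner of a triangle in $S$, draw the maximal open vertical segments in $F$ that go up and down, if they exist. Call them \emph{walls}. There are at most $6|S|$ walls. The components of $F$ minus the walls have no reflex angles, so they are open convex polygons. A \emph{cell} is such a polygon together with the walls on its boundary. A cell without walls is a whole component of $F$. At most $12|S|$ cells have a wall.

Fix an interior point of each cell as its \emph{center}. By (\ref{eq:net}), every point of a cell is within distance $\eps$ of the center. In particular, no cell contains a pair from $D$.

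Join the center of each cell to the midpoint of each of its walls by a segment. These segments and the walls form the \emph{skeleton}, which consists of at most $18|S|$ intervals in $F$. The components of $F$ minus the skeleton are called \emph{sectors}. Each sector lies in one cell. Its boundary points outside $F$ form a connected set, which we call its \emph{base}. Indeed, the base is the part of the cell's boundary between two cyclically consecutive walls, or the whole boundary if the cell has no wall.

\paragraph{Pieces.}
A \emph{piece} is a component of $e\cap F$, where $e$ is a side of a triangle $t\in I$. We give it the \emph{mass} $x_t$. A piece is \emph{essential} if it meets the skeleton or is an entire side, and \emph{shallow} otherwise. Thus a shallow piece lies in one sector and has an end in $\bigcup S$.

An interval of the skeleton meets at most three pieces of each triangle. By (\ref{eq:net}), the total mass of the essential pieces is therefore
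\begin{equation}
\label{eq:mass}
\mu\le 3\tau+54\,\eps|S|.
\end{equation}
This bound replaces union complexity. The shallow pieces may have much larger mass, but we will need very few of them.

\paragraph{Clusters.}
A \emph{cluster} is a connected union of cells. Suppose that we are given clusters $X_1,\dots,X_m$ with $\dist(X_i,X_j)>9\eps$ for all $i\ne j$. A piece is \emph{allowed} if it meets no cluster. It is \emph{near} $X_i$ if its distance from $X_i$ is at most $4\eps$. A piece is an interval in $F$, so by (\ref{eq:net}) it is near at most one cluster. Let $\mu_i$ be the mass of the essential pieces near $X_i$. Then $\sum_i\mu_i\le\mu$.

\begin{lemma}
\label{lem:local}
For all $i\neq j$, there are at most $6+3\mu_i/\eps$ allowed pieces that together with $S$ separate $X_i$ from $X_j$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be centers of cells of $X_i$ and $X_j$. Clusters are connected and avoid both $S$ and the allowed pieces, so it suffices to separate $a$ from $b$.

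Consider a path $\pi$ in $F$ from $a$ to $b$. Let $t_0$ be the last time at which $\pi$ is in $X_i$ or on a piece that meets $X_i$. Then $\dist(X_i,\pi(t_0))\le\eps$, so the rest of the path has weight more than $8\eps$. Let $t_1$ be the first time at which $\pi[t_0,t_1]$ has weight more than $3\eps$. All points of $\pi[t_0,t_1)$ are within distance $4\eps$ of $X_i$.

By (\ref{eq:net}), each of the points $\pi(t_0)$ and $\pi(t_1)$ has weight at most $\eps$. So the triangles that this part of the path first meets strictly between $t_0$ and $t_1$ have total weight more than $\eps$. Each of them is first met on a side, and hence on a piece near $X_i$. This piece avoids $X_i$ by the choice of $t_0$. It avoids the other clusters because it is not near them. Thus $\pi$ meets allowed pieces near $X_i$ of total mass more than $\eps$.

We can now apply Lemma~\ref{lem:dual} with $\gamma=\eps$. Let $\mathcal C_0$ consist of $S$ and the closures of the allowed shallow pieces. Let $\mathcal C_1$ consist of the closures of the allowed essential pieces near $X_i$, weighted by mass. We obtain a closed curve that splits $a$ and $b$, with $L\le2+\mu_i/\eps$ edges on essential pieces.

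It remains to remove most of the shallow pieces from this curve. Wherever one of the $L$ edges is adjacent to an edge on a shallow piece, insert a detour that follows the shallow piece to $\bigcup S$ and returns. Keep the $L$ edges, and keep the half of each detour that is adjacent to them. The kept parts use at most $3L$ pieces.

The rest of the curve avoids the skeleton. It cannot be the whole curve and stay in $F$, since a curve inside one sector of a cell outside the clusters does not split $a$ and $b$. So it consists of parts in $\bigcup S$ and excursions into $F$ whose ends lie in $\bigcup S$. Each excursion runs along allowed pieces within a single sector, and its ends lie in the base of that sector. The base is connected and meets $\bigcup S$, so it is contained in $\bigcup S$. Replace the excursion by a path in the base.

The old and new paths both lie in the closure of one cell. This is a convex set that contains neither $a$ nor $b$, since the cell contains an allowed piece and so belongs to no cluster. The winding numbers about $a$ and $b$ are therefore unchanged. The final curve splits $a$ and $b$, and lies in the union of $S$ and at most $3L$ allowed pieces. \qed
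\end{proof}

We separate all the clusters by the following greedy procedure.
\begin{enumerate}
\item For each pair of clusters, use (A) to find a smallest set of allowed pieces that separates the pair together with $S$.
\item While some pair is not separated by $S$ and the pieces chosen so far, choose the smallest of the sets that belong to such pairs.
\item Return the triangles from which the chosen pieces come.
\end{enumerate}

\begin{lemma}
\label{lem:clusters}
The procedure returns $O(m+\tau/\eps+|S|)$ triangles, which together with $S$ separate every two clusters.
\end{lemma}

\begin{proof}
The chosen pieces never meet a cluster. So at all times the clusters are partitioned into classes by the component of the uncovered region that contains them, and each iteration refines this partition. Before the $\ell$-th last iteration, more than $\ell$ clusters are not yet alone in their class. By Lemma~\ref{lem:local}, this iteration costs at most the $\ell$-th largest of the numbers $6+3\mu_i/\eps$. The total is at most $6m+3\mu/\eps$, and (\ref{eq:mass}) gives the bound. \qed
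\end{proof}

For isolation, take $\eps=1/14$. A point of $P$ that lies in $\bigcup S$, or in a cell without walls, is already separated from all others. Take the cells of the remaining points as the clusters. There are at most $12|S|$ of them, and any two are at distance at least $1-4\eps>9\eps$. By Lemma~\ref{lem:clusters}, the whole solution has size $O(\tau\log\tau)$. We have proved our main result.

\begin{theorem}
\label{thm:main}
Let $I$ be a set of triangles and segments that separates all pairs of points of $P$. In deterministic polynomial time we can find a subset of $I$ of size $O(\opt\log\opt)$ that also does so.
\end{theorem}

Polygons and polygonal chains with at most $c$ vertices can be cut into $O(c)$ triangles and segments. For them we obtain the ratio $O(c\log(c\cdot\opt))$.

\subsection{Prescribed Pairs}

Now let $D$ be arbitrary, and take $\eps=1/(C\log\tau)$ for a large constant $C$. Then $|S|=O(\tau\log^2\tau)$. We may assume that $S$ is not already a solution. We build a graph $\Gamma$ on the $N\le 12|S|$ cells that have a wall.

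Make $\lceil n x_t/\eps\rceil$ copies of each triangle $t\notin S$, and more than $12c_0n$ copies of each triangle in $S$. Run (B) for the centers of every two cells, and keep the resulting path if it meets at most $12c_0n$ copies. A kept path lies in $F$ and has weight at most $12c_0\eps$. If two cells are at distance at most $9\eps$, then their centers are joined by a path of weight at most $11\eps$. That path meets at most $12n$ copies, so a path is kept for these cells.

Two cells are adjacent in $\Gamma$ if some kept path visits both. Let $d$ denote distance in $\Gamma$. The construction has two properties:
\begin{enumerate}
\item[(i)] distinct nonadjacent cells have $\dist>9\eps$;
\item[(ii)] the centers of adjacent cells have $\dist\le(12c_0+2)\eps$.
\end{enumerate}
Call a pair of cells \emph{required} if it contains a pair from $D$ that $S$ does not separate. By (ii), a required pair has $d=\Omega(C\log\tau)$. Since $\ln N=O(\log\tau+\log C)$, this exceeds $72\ln N$ when $C$ is large enough.

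Let each vertex $c$ of $\Gamma$ draw an independent exponential variable $\delta_c$ of mean $12$, and put $m_c(v)=\delta_c-d(c,v)$. The \emph{core} of $c$ is the set of vertices $v$ with $m_c(v)>m_{c'}(v)+3$ for all $c'\ne c$.

If $v$ is in the core of $c$, then so is every shortest path from $v$ to $c$. Moreover $d(c,v)\le\delta_c$, because $m_c(v)\ge m_v(v)\ge0$. Adding the defining inequalities shows that vertices in different cores have $d\ge4$. Finally, since the exponential distribution is memoryless, the largest value $m_c(v)$ exceeds the second largest by more than $3$ with probability at least $e^{-1/4}\ge3/4$ \cite{MPX,EN}.

So each required pair has both cells in cores with probability at least $1/2$. Also, $\max_c\delta_c\le36\ln N$ with probability at least $3/4$. By Markov's inequality, with probability at least $1/8$ this bound holds and at least a fifth of the required pairs have both cells in cores. We repeat the draw until this happens. The two cells of each such pair then lie in different cores.

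Enlarge each core by the cells visited by kept paths that visit the core. The result is a cluster whose cells are in the core or adjacent to it. Cells of different clusters have $d\ge2$, so (i) allows us to apply Lemma~\ref{lem:clusters}. We separate a fifth of the required pairs using $O(\tau\log^2\tau)$ triangles. After $O(\log N)=O(\log\tau)$ such rounds, each applied to the pairs that remain, none is left.

\begin{theorem}
\label{thm:pairs}
Let $I$ be a set of triangles and segments that separates every pair in $D$. In expected polynomial time we can find a subset of $I$ of size $O(\opt\log^3\opt)$ that also does so.
\end{theorem}

\section{Costs and Complex Obstacles}
\label{sec:hard}

We now show that isolation becomes much harder if segments have costs, or if convex polygons may have many vertices. In this section $\opt$ is the least cost of a solution, and is infinite if there is none.

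An instance of Label Cover consists of a biregular bipartite graph on $U\cup V$, a set of labels $[r]=\{1,\dots,r\}$, and a map $\pi_{uv}:[r]\to[r]$ for each edge. A labeling $\sigma$ satisfies the edge $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. The \emph{value} is the largest fraction of edges that one labeling satisfies. For every $\delta>0$, instances of size $N$ with value $1$ cannot be distinguished in polynomial time from those with value at most $2^{-\log^{1-\delta}N}$, unless NP has quasi-polynomial time algorithms \cite{ALMSS,Raz}. The same holds with randomized algorithms on both sides.

We map instances of value $1$ and instances of value at most $s$ to isolation instances whose optima are far apart. The value is always at least $1/r$, so we may assume $s\ge1/r$.

Draw $v\in V$ uniformly, and let $u,u'$ be independent random neighbors of $v$. Each of them is uniform in $U$. Labels $\alpha$ and $\alpha'$ \emph{agree} if $\pi_{uv}(\alpha)=\pi_{u'v}(\alpha')$.

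\begin{lemma}
\label{lem:agree}
Suppose that the value is at most $s$. Let $f,g:U\times[r]\to[0,1]$ each have total sum at most $\kappa|U|$. Then
\[
\mathbb{E}\,\min\Bigl\{1,\sum_{\alpha,\alpha'\ \mathrm{agree}}f(u,\alpha)\,g(u',\alpha')\Bigr\}\le3(\kappa^2s)^{1/3}.
\]
\end{lemma}

\begin{proof}
For any two labelings $\sigma,\sigma'$ of $U$, the labels $\sigma(u)$ and $\sigma'(u')$ agree with probability at most $s$. To see this, label each $v$ by $\pi_{u'v}(\sigma'(u'))$ for a random neighbor $u'$, and label $U$ by $\sigma$.

Put $t=(\kappa^2s)^{-1/3}$. With probability at least $1-2/t$, both $\sum_\alpha f(u,\alpha)$ and $\sum_\alpha g(u',\alpha)$ are at most $t\kappa$. At vertices obeying the respective bound, choose $\sigma(u)=\alpha$ with probability $f(u,\alpha)/(t\kappa)$, and choose $\sigma'$ from $g$ in the same way, independently. Complete both labelings arbitrarily. This shows that the expectation is at most $2/t+t^2\kappa^2s=3/t$. \qed
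\end{proof}

\paragraph{The Lines.}
Both reductions use the same arrangement, with integer parameters $W$ and $M$. A \emph{type} is a pair $(u,\alpha)\in U\times[r]$, so there are $T=r|U|$ types. Let $R=WT$. Divide the slopes $1,\dots,R$ into $W$ \emph{blocks} of $T$ consecutive slopes, and in each block assign every type to one slope.

The \emph{sites} are the $RM^2$ points of $[M]\times[RM]$. Take all lines with these slopes that pass through a site. There are at most $2RM$ lines of each slope, and each passes through at most $M$ sites. Put $\eta=1/(4R^2)$, and move each line of slope $a$ down by $\eta a^2/4$. Clip the lines to a large box, so that they become segments. We continue to call them lines.

Near a site $z=(x_z,y_z)$, use the coordinates $X=2(x-x_z)/\eta$ and $Y=4(y-y_z)/\eta$. The \emph{window} of $z$ is the rectangle $|X|\le2R$, $|Y|\le2R^2$. The windows are disjoint, and the window of $z$ meets only the $R$ lines that passed through $z$. The one of slope $a$ has equation $Y=2aX-a^2$. It is tangent to the parabola $Y=X^2$ at the \emph{contact} $(a,a^2)$. Two of these lines and the chord between their contacts bound a triangle in the window, whose interior contains the open arc of the parabola between the contacts.

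For a set $A$ of lines, let $A_z$ be the set of slopes whose line at $z$ belongs to $A$. Then
\begin{equation}
\label{eq:inc}
\sum_z|A_z|\le M|A|.
\end{equation}
For a labeling $\sigma$, let $A^\sigma$ consist of all lines whose slope has a type of the form $(u,\sigma(u))$. Then $|A^\sigma|\le2R^2M/r$.

\subsection{Segments with Costs}

Take $W=4r^2$ and $M=8R$. Every line has cost $1$. All the segments added below have cost $0$.

At each site $z$, independently, draw $(v,u,u')$ as above, and draw independent uniform offsets $i,i'\in[r^2]$. List the agreeing pairs of labels as $(\alpha_j,\alpha'_j)$ for $j=1,2,\dots$. There are at most $r^2$ of them. For each $j$, add the chord that joins the contact of type $(u,\alpha_j)$ in block $2r^2+1-i-j$ to the contact of type $(u',\alpha'_j)$ in block $2r^2+i'+j$. These chords are nested and disjoint. Also add the four sides of the window.

Put two points of $P$ in the window: the point $p_z$ on the parabola at $X=(R+1)/2$, and $q_z=(R/2,3R^2/2)$. Then $p_z$ is below all the chords, and $q_z$ is above them.

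If some chord has the lines at both of its ends chosen, the resulting triangle separates $p_z$ from $q_z$. Otherwise the two points are not separated. A path between them can stay above the parabola, except for a small detour around one end of each chord. That detour crosses only an unchosen line.

If $\sigma$ satisfies all edges, then $\sigma(u)$ and $\sigma(u')$ agree at every site. So $A^\sigma$ and the segments of cost $0$ isolate all the points, and $\opt\le K:=2R^2M/r$.

Now suppose that the value is at most $s$, and let $\lambda=1/(1000\sqrt s)$. Fix a set $A$ of at most $\lambda K$ lines. By (\ref{eq:inc}), at least half of the sites have $|A_z|\le4\lambda R/r$. Consider such a site. Let $f(u,\alpha)$ be the fraction of the first $W/2$ blocks whose slope of type $(u,\alpha)$ is in $A_z$. Define $g$ in the same way from the last $W/2$ blocks. Both functions have sum at most $8\lambda|U|$.

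Over the choice of offsets, both lines of chord $j$ are in $A$ with probability at most $4f(u,\alpha_j)g(u',\alpha'_j)$. By Lemma~\ref{lem:agree}, the points $p_z$ and $q_z$ are separated with probability at most $12(64\lambda^2s)^{1/3}\le1/2$. The sites are independent, so $A$ yields a solution with probability at most $2^{-RM^2/2}=2^{-4R^2M}$. There are at most $2^{2R^2M}$ sets $A$. Hence $\opt>\lambda K$ with probability at least $1/2$.

\subsection{Convex Polygons}

Now every obstacle has cost $1$. Let $\lambda=cs^{-1/7}$ for a small constant $c>0$. We may assume that $\lambda\ge1$. Take $M=4096\lceil\lambda\rceil^2T$ and $W=M/|U|$, so that $R=rM$.

At each site $z$, independently, draw $v\in V$ uniformly. For each block $j$, draw an independent random neighbor $u_j$ of $v$. For each label $\beta$, add the polygon $B_{z,\beta}$, if it is nonempty, defined as the convex hull of the following contacts: for every block $j$, those in block $j$ of type $(u_j,\alpha)$ with $\pi_{u_jv}(\alpha)=\beta$. For $1\le j<W$, put a point $p_{z,j}$ of $P$ on the parabola at $X=jT+1/2$, between blocks $j$ and $j+1$.

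Suppose that $\sigma$ satisfies all edges. Choose $A^\sigma$, and at each site choose $B_{z,\sigma(v)}$. In every block, this polygon has a vertex at the contact of a chosen line. These vertices in blocks $j$ and $j+1$ give a triangle whose boundary is covered and which contains $p_{z,j}$ and no other point of $P$. Hence $\opt\le K:=2R^2M/r+RM^2=3RM^2$.

Now suppose that the value is at most $s$. Put $\kappa=128\lambda^2$. Given a set $A$ of lines, call $(z,j)$ \emph{heavy} if $A_z$ has more than $\kappa|U|$ slopes in block $j$. For $j\ne j'$, call $(z,j,j')$ \emph{consistent} if $A_z$ has a slope of type $(u_j,\alpha)$ in block $j$ and a slope of type $(u_{j'},\alpha')$ in block $j'$ such that $\pi_{u_jv}(\alpha)=\pi_{u_{j'}v}(\alpha')$.

For fixed $j$ and $j'$, these notions depend only on which of the at most $4TRM$ lines of the two blocks belong to $A$. Fix this choice. By Lemma~\ref{lem:agree}, a site that is heavy for neither block is consistent with probability at most $3(\kappa^2s)^{1/3}$. This is at most $1/(32\lambda)$ if $c$ is small. By Hoeffding's inequality, the sites that are consistent and heavy for neither block exceed a $1/(16\lambda)$ fraction of all sites with probability at most
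\[
\exp\bigl(-RM^2/(512\lambda^2)\bigr)\le\exp(-8TRM).
\]
There are at most $W^22^{4TRM}$ choices in all. So with probability at least $1/2$, this happens for no $A$, $j$ and $j'$. Assume so.

Suppose that some solution has at most $\lambda RM^2$ obstacles, and let $A$ be its set of lines. Call the blocks $2,\dots,W-1$ \emph{inner}. At every site, each inner block $j$ is \emph{served} by a chosen polygon, in the sense that the polygon has a vertex at the contact of a chosen line of that block. Otherwise we could walk along the parabola from $p_{z,j-1}$ to $p_{z,j}$. We would pass just below a contact if its line is not chosen, and just above it if it is not a vertex of a chosen polygon.

If one polygon serves both $j$ and $j'$, then $(z,j,j')$ is consistent. At least half of the sites have at most $2\lambda$ chosen polygons. At such a site, by the Cauchy--Schwarz inequality, the fraction of ordered pairs of distinct inner blocks that are consistent is at least $1/(2\lambda)-1/(W-2)\ge1/(4\lambda)$. So at least a $1/(8\lambda)$ fraction of the triples $(z,j,j')$ with distinct inner $j,j'$ are consistent.

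On the other hand, by (\ref{eq:inc}), the average number of slopes of $A_z$ in an inner block is at most $\lambda M/(W-2)\le2\lambda|U|$. So the fraction of these triples that involve a heavy block is at most $4\lambda/\kappa=1/(32\lambda)$. The consistent fraction is then at most $1/(32\lambda)+1/(16\lambda)<1/(8\lambda)$, a contradiction. Hence $\opt>\lambda K/3$.

Both reductions take time polynomial in the size of the Label Cover instance. The gap is $\Omega(s^{-1/2})$ in the first and $\Omega(s^{-1/7})$ in the second. We have established the following.

\begin{theorem}
\label{thm:hard}
Consider isolation with (a) segments whose costs are $0$ or $1$, or (b) segments and convex polygons of unit cost. In either case there is a randomized polynomial time reduction from Label Cover that outputs an instance and a number $K$ with the following properties. If the value is $1$, then $\opt\le K$. If the value is at most $s$, then $\opt=\Omega(s^{-1/7}K)$ with probability at least $1/2$.

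Consequently, for every $\delta>0$, neither problem has a polynomial time $2^{\log^{1-\delta}n}$ approximation, unless NP has randomized quasi-polynomial time algorithms.
\end{theorem}

\section{Conclusions}
\label{sec:concl}

Isolation with polygonal obstacles of bounded complexity can be approximated within the same $O(\log\opt)$ factor that $\eps$-nets give for covering. The reason is that a net $S$ has only $O(|S|)$ corners, and all the topology of its free space can be charged to them. The two lower bounds show how such an accounting fails when corners are free of charge, or when one obstacle supplies many of them.

Several questions remain. We do not prove that a logarithmic factor is necessary for unit cost segments, and a better ratio would also improve the separation of points by lines. We do not know whether the exponent $3$ in Theorem~\ref{thm:pairs} can be reduced to $1$. Finally, our argument uses straight sides. It leaves open the case of curved obstacles of bounded degree, such as circles, or disks mixed with segments.

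\end{document}
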